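\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Recovering $L$-functions from random Euler products]
{Recovering automorphic $L$-functions from their random Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Bohr--Jessen and its extensions, the values of an $L$-function on a vertical line are distributed like a random Euler product.
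We prove a converse.
If two polynomial Euler products have the same distribution on a single line, then their Euler factors agree up to rotation at every large prime whose coefficient is not very small.
The degree is arbitrary, and the Ramanujan conjecture is not assumed.
In particular, the distribution on one line determines a cusp form on $\GL(2)$ up to twist, and a number field up to arithmetic equivalence.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec1}

Bohr--Jessen \cite{BJ} proved that $\log\zeta(\sigma+it)$ has a limit distribution with a continuous density for each fixed $\sigma>1/2$.
Their theorem has been extended to many $L$-functions and families, and the densities are now called $M$-functions.
We mention the work of Matsumoto \cite{Mat89,Mat90,Mat92} and Matsumoto--Umegaki \cite{MU} in $t$-aspect, of Ihara--Matsumoto \cite{IM} and Lebacque--Zykin \cite{LZ} for twists by characters, and of Mine \cite{Mine} in the level aspect.
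These results lead from $L$-functions to probability measures.
Here we ask the converse question: how much of an $L$-function can be read off from the distribution of its values on one vertical line?

We consider polynomial Euler products of degree $d\geq1$,
\[
F(s)=\prod_p F_p(p^{-s})^{-1},
\qquad
F_p(z)=\prod_{j=1}^{d}\bigl(1-\alpha_j(p,F)z\bigr),
\]
and put $a(p,F)=\sum_j\alpha_j(p,F)$ and $A(p,F)=\max_j|\alpha_j(p,F)|$.
For $\sigma>1/2$, we say that $F$ is \emph{$\sigma$-admissible} if
\begin{equation}\label{eqDet}
|\alpha_1(p,F)\cdots\alpha_d(p,F)|=1
\end{equation}
for all but finitely many $p$, and if
\begin{equation}\label{eqSum}
A(p,F)<p^{\sigma}\quad\text{for all $p$},
\qquad
\sum_p A(p,F)^2p^{-2\sigma}<\infty .
\end{equation}
Let $X=(X_p)$ be independent random variables, each uniform on the unit circle.
By \eqref{eqSum}, the random Euler product
\[
F(\sigma,X)=\prod_p F_p(X_pp^{-\sigma})^{-1}
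\]
converges almost surely.
The limit theorem of Bohr--Jessen type for $F$ states that
\begin{equation}\label{eqBJ}
\lim_{T\to\infty}\frac1{2T}\int_{-T}^{T}\Psi(F(\sigma+it))\,dt
=\E[\Psi(F(\sigma,X))]
\end{equation}
for all bounded continuous functions $\Psi$.
In the half-plane of absolute convergence it follows from the Kronecker--Weyl theorem.
It is also known for $\sigma>1/2$ if $F$ comes from a holomorphic primitive cusp form, and for $\sigma>1-1/d$ if $F$ is the Dedekind zeta-function of a field of degree $d\geq2$; see \cite{Mat89,Mat90,Mat92}.

Two Euler factors are called \emph{equivalent} if $G_p(z)=F_p(\omega z)$ with $|\omega|=1$.
Replacing Euler factors by equivalent ones does not change the distribution of $F(\sigma,X)$.
One might expect much more to be lost, since the distribution of $\log F(\sigma,X)$ is an infinite convolution whose factors carry no labels.
Our main result shows that the factors can be separated, and that each can be assigned to its own prime.

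\begin{theorem}\label{thmMain}
Let $\sigma>1/2$ be fixed.
Let $F$ and $G$ be $\sigma$-admissible Euler products, and let $d$ be the degree of $F$.
Suppose that $F(\sigma,X)$ and $G(\sigma,X)$ have the same distribution.
Then $F_p$ and $G_p$ are equivalent for all but finitely many of the primes $p$ satisfying
\begin{equation}\label{eqGood}
|a(p,F)|>3d\,p^{-\sigma}\max\{A(p,F),A(p,G)\}^2 .
\end{equation}
\end{theorem}

The hypothesis holds in particular if $F$ and $G$ have the same $M$-function at $\sigma$.
If the parameters of $F$ and $G$ are at most $1$ in modulus, then \eqref{eqSum} holds for every $\sigma>1/2$, and \eqref{eqGood} reads $|a(p,F)|>3dp^{-\sigma}$ for large $p$.
For the normalized $L$-functions of abelian varieties over $\Q$ we have $\sqrt p\,a(p,F)\in\mathbb{Z}$, so that for large $p$ the condition is simply $a(p,F)\neq0$.

\begin{example}
There is no such theorem for arbitrary Euler products.
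Let $B$ be a finite Blaschke product with $B(0)=0$.
Then $B(X_2)$ is uniform on the unit circle.
Hence the distribution of $\zeta(s)$ on the line $\RE(s)=\sigma$ is unchanged if the factor at $2$ is replaced by $(1-2^{-\sigma}B(2^{\sigma-s}))^{-1}$.
\end{example}

\subsection{Automorphic and Artin $L$-functions}\label{sec1.1}

Let $\pi$ be a unitary cuspidal automorphic representation of $\GL(d)$ over $\Q$ with $d\geq2$.
We check in Section \ref{sec4.2} that $L(s,\pi)$ is $\sigma$-admissible for $\sigma>1-1/d$.
Denote its random Euler product by $L(\sigma,\pi,X)$.

\begin{theorem}\label{thmAut}
Let $\pi$ and $\pi'$ be unitary cuspidal automorphic representations of $\GL(d)$ and $\GL(d')$ over $\Q$, where $2\leq d'\leq d$.
Suppose that $L(\sigma,\pi,X)$ and $L(\sigma,\pi',X)$ have the same distribution for one $\sigma>1-1/d$.
\begin{itemize}
\item[$(\mathrm{i})$]
The local component $\pi'_p$ is an unramified twist of $\pi_p$ for all $p$ outside a set $\mathcal{E}$ such that
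\[
\sum_{p\in\mathcal{E}}\frac{|a(p,\pi)|^2+|a(p,\pi')|^2}{p}<\infty .
\]
\item[$(\mathrm{ii})$]
If $d=2$, then $\pi'\simeq\pi\otimes\chi$ for an id\`ele class character $\chi$.
\end{itemize}
\end{theorem}

For comparison, the sum of $|a(p,\pi)|^2/p$ over all primes is expected to diverge, and it does so under the Ramanujan conjecture \cite{RS}.
Part $(\mathrm{ii})$ covers Maass forms as well as holomorphic forms, for every $\sigma>1/2$.
For the cusp forms of prime level studied in \cite{Mine}, no ambiguity is left.

\begin{corollary}\label{corNew}
Let $f$ and $g$ be holomorphic primitive cusp forms of square-free levels with trivial nebentypus.
If $L(\sigma+it,f)$ and $L(\sigma+it,g)$ have the same limit distribution for one $\sigma>1/2$, then $f=g$.
\end{corollary}

Condition \eqref{eqGood} can also be removed for Artin $L$-functions.

\begin{theorem}\label{thmArtin}
Let $\sigma>1/2$ be fixed.
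\begin{itemize}
\item[$(\mathrm{i})$]
Let $\rho$ and $\rho'$ be non-zero complex representations of the Galois group $\Gamma$ of a finite Galois extension of $\Q$.
Suppose that $L(\sigma,\rho,X)$ and $L(\sigma,\rho',X)$ have the same distribution.
Then $\rho'(\gamma)$ is conjugate to a scalar multiple of $\rho(\gamma)$ for every $\gamma\in\Gamma$.
\item[$(\mathrm{ii})$]
Let $K$ and $K'$ be number fields.
Then $\zeta_K(\sigma,X)$ and $\zeta_{K'}(\sigma,X)$ have the same distribution if and only if $\zeta_K=\zeta_{K'}$.
\end{itemize}
\end{theorem}

\subsection{Notes on related results}\label{sec1.2}

Rotating the Euler factors gives an equivalent Dirichlet series in the sense of Bohr \cite{Bohr}.
Converses to Bohr's equivalence theorem were obtained by Righetti \cite{Rig} and Righetti--Sepulcre--Vidal \cite{RSV}.
They assume that two series take the same values in \emph{every} vertical strip of some region of almost periodicity.
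Letting $\sigma$ vary would also simplify our problem greatly, because the mean square $\sum_n|a(n,F)|^2n^{-2\sigma}$ would then determine each $|a(n,F)|$.
On a single line this is just one number.

Other uniqueness theorems use values together with the places where they are taken.
This is the case for $L$-functions sharing values in the sense of Nevanlinna \cite[Chapter 7]{Ste}, and for the theorem of Luo--Ramakrishnan \cite{LR} that twisted central values determine a modular form.
In Corollary \ref{corNew}, only the frequencies of the values are given.

We use the two-variable moment function of Ihara--Matsumoto \cite{IM}, which is also the main tool in \cite{LZ,Mine}.
Studying moments through the monodromy of their generating function is a known technique in the polynomial moment problem; see Pakovich--Muzychuk \cite{PM}.
The main new step is Proposition \ref{propMult}, which separates the Euler factors by interchanging the two variables.
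The last step of Theorem \ref{thmAut} $(\mathrm{ii})$ is the multiplicity one theorem of Ramakrishnan \cite{Ram}.

Two questions are not settled here.
We do not know whether \eqref{eqGood} can be removed in general.
Moreover, the proof uses the rotation invariance of $X_p$ and the argument of $F(\sigma,X)$.
Thus it applies neither to the distribution of $|F|$ alone nor to the Sato--Tate models of the level aspect.

\vspace{\baselineskip}

In Section \ref{sec2} we state Propositions \ref{propBal} and \ref{propMult} and prove the former.
The latter is proved in Section \ref{sec3}.
The theorems are deduced in Section \ref{sec4}.

\section{Key propositions}\label{sec2}

From now on, $F$ and $G$ are $\sigma$-admissible, and $F(\sigma,X)$ and $G(\sigma,X)$ have the same distribution.
Let $\mathcal{P}$ be the family of the non-constant polynomials among $F_p(p^{-\sigma}z)$ and $G_p(p^{-\sigma}z)$, counted with repetitions.
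We put $\eps_0(P)=1$ for the members coming from $F$, and $\eps_0(P)=-1$ for those coming from $G$.
Let $N$ be the factorial of the larger of the two degrees.

For $P\in\mathcal{P}$ we write
\[
P(z)=\prod_{j=1}^{d_P}(1-\beta_jz),
\qquad
P^*(z)=\prod_{j=1}^{d_P}\bigl(1-\overline{\beta_j}z^{-1}\bigr),
\]
where $0<|\beta_j|<1$.
Thus $P^*=\overline P$ on the unit circle.
We take $\log P(z)=\sum_j\Log(1-\beta_jz)$ for $|z|\leq1$, and define
\[
\Phi_P(u,v)=\E\Bigl[\exp\bigl(u\log P(X_p)+v\,\overline{\log P(X_p)}\bigr)\Bigr]
\qquad(u,v\in\C).
\]
The letters $n$ and $k$ always denote non-negative integers.
In the expansion
\[
P(z)^uP^*(z)^k=\sum_{m\geq-kd_P}h_m(u,k)z^m ,
\]
each coefficient is a polynomial in $u$.
In particular, $\Phi_P(u,k)=h_0(u,k)$ is a polynomial in $u$, and $\Phi_P(0,k)=1$.

The \emph{nodes} of $P$ are the non-zero numbers
\[
y_j=P(\overline{\beta_j})\qquad(1\leq j\leq d_P),
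\]
and we put $\mu_P(y)=\#\{j\mid y_j=y\}/d_P$.
The nodes tend to $1$ as $p\to\infty$.
Hence a number $y_0\neq1$ is a node of only finitely many $P\in\mathcal{P}$.

Next, we attach germs of algebraic functions to the nodes.
Put
\[
g_{P,k}(z)=\frac{P(z)P^*(z)^k}{zP'(z)} .
\]
If $\xi=\xi(y)$ is a root of the equation $P(\xi)=y$, then
\begin{equation}\label{eqDiff}
g_{P,k}(\xi)\,\frac{dy}{y}=P^*(\xi)^k\,\frac{d\xi}{\xi}.
\end{equation}
Suppose that $P(z_0)=y_0\neq0,1$, and let $e$ be the multiplicity of $z_0$ as a root of $P-y_0$.
For $y$ near $y_0$, we define
\[
J_{P,k,z_0}(y)=\frac1e\sum_{\xi\to z_0}g_{P,k}(\xi),
\qquad
J^{y_0}_{P,k}=\sum_{j:\,y_j=y_0}J_{P,k,\overline{\beta_j}},
\]
where $\xi$ runs through the $e$ roots which tend to $z_0$ as $y\to y_0$.
By \eqref{eqDiff}, the function $J_{P,k,z_0}(y)/y$ has a bounded single-valued primitive in a punctured neighbourhood of $y_0$.
Hence it is holomorphic at $y_0$.
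For any germ $J$ holomorphic at $y_0$, we define a formal series by
\[
\widehat J(u)=\sum_{m=0}^{\infty}(D^mJ)(y_0)\,u^{-m-1},
\qquad
D=-y\frac{d}{dy}.
\]
It vanishes only if $J=0$.
We say that a function $\eps:\mathcal{P}\to\mathbb{R}$ is \emph{balanced} if
\begin{equation}\label{eqBal}
\sum_{P\in\mathcal{P}}\eps(P)\,\frac{\widehat{J}^{\,y_0}_{P,k}(u)}{\Phi_P(u,k)}=0
\end{equation}
holds in $\C((u^{-1}))$ for all $y_0\neq0,1$ and all $k$.
Each of these sums is finite.
The first key step is to turn the equality of distributions into such finite relations.

\begin{proposition}\label{propBal}
The function $\eps_0$ is balanced.
\end{proposition}

Relation \eqref{eqBal} concerns one node at a time, and it does not show which nodes belong to the same polynomial.
The second key step supplies this information.

\begin{proposition}\label{propMult}
If $\eps$ is balanced and $y_0\neq0,1$, then the function $P\mapsto\eps(P)\mu_P(y_0)$ is also balanced.
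\end{proposition}

\subsection{Preliminary lemmas}\label{sec2.1}

\begin{lemma}\label{lemTail}
For all $u,v\in\C$, we have
\[
\Phi_F(u,v):=\E\Bigl[\exp\bigl(-u\log F(\sigma,X)-v\,\overline{\log F(\sigma,X)}\bigr)\Bigr]
=\prod_{\eps_0(P)=1}\Phi_P(u,v),
\]
and the product converges locally uniformly.
Let $V,\eta>0$.
If $Y$ is large enough, then the part of the product with $p>Y$ is at most $e^{\eta|u|}$ in modulus for all $u\in\C$ and $|v|\leq V$.
The same holds for $G$.
\end{lemma}

\begin{proof}
Let $d=d_P$, and suppose that $R=\max_j|\beta_j|\leq1/2$.
The power series $P(z)^u=\sum_m\lambda_m(u)z^m$ is majorized by $(1-Rz)^{-d|u|}$.
In particular, $|\lambda_m(v)|\leq2^{dV}(2R)^m$ for $|v|\leq V$.
Since $\Phi_P(u,v)=\sum_m\lambda_m(u)\overline{\lambda_m(\overline v)}$, we obtain
\[
|\Phi_P(u,v)-1|
\leq2^{dV}\bigl((1-2R^2)^{-d|u|}-1\bigr)
\leq\exp\bigl(2^{dV+2}dR^2|u|\bigr)-1 .
\]
By \eqref{eqSum}, this gives the convergence of the product and the bound for its tail.
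If $F(\sigma,X)$ is replaced by a partial Euler product, then the random variable in the statement has mean square $\prod\Phi_P(u+\overline v,\overline u+v)$.
These mean squares are bounded.
Hence we may pass to the limit by uniform integrability.
\end{proof}

For $z_0\neq0$, we define the finite sum
\[
S_{P,k,z_0}(n)=\sum_{m\geq1}h_m(n,k)\frac{z_0^m}{m}.
\]
Inserting the Laurent series of $\log P^*$ into the definition of $\Phi_P$, we find that
\begin{equation}\label{eqDv}
\frac{\partial\Phi_P}{\partial v}(n,k)=-\sum_{j=1}^{d_P}S_{P,k,\overline{\beta_j}}(n).
\end{equation}

\begin{lemma}\label{lemGen}
For large $|y|$, we have
\begin{equation}\label{eqGen}
\sum_{n=0}^{\infty}S_{P,k,z_0}(n)y^{-n}
=-\sum_{P(\xi)=y}g_{P,k}(\xi)\Log\Bigl(1-\frac{z_0}{\xi}\Bigr).
\end{equation}
Moreover, $\sum_{P(\xi)=y}g_{P,k}(\xi)$ is a rational function of $y$ which vanishes at $y=0$.
\end{lemma}

\begin{proof}
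Consider the rational function
\[
r(z)=\frac{yP^*(z)^k}{z(y-P(z))}
=\sum_{n=0}^\infty y^{-n}\sum_m h_m(n,k)z^{m-1},
\]
where the expansion is valid for $0<|z|\leq|z_0|$.
It is $O(|z|^{-2})$ at infinity.
Its poles other than $0$ are the roots $\xi$, and they are simple with residues $-g_{P,k}(\xi)$.
Hence the terms with $m\geq1$ add up to $-\sum_\xi g_{P,k}(\xi)/(z-\xi)$.
Integration from $0$ to $z_0$ gives \eqref{eqGen}.
Finally, $\sum_\xi g_{P,k}(\xi)$ equals the residue of $r$ at $0$, which is $y$ times a polynomial in $(y-1)^{-1}$.
\end{proof}

We recall some facts from \cite[Chapter 5]{Boas}.
Let $E(u)=\sum_mc_mu^m$ be an entire function of exponential type $\theta$.
Its Borel transform $\mathcal{B}E(w)=\sum_mm!\,c_mw^{-m-1}$ converges for $|w|>\theta$, and we have
\begin{equation}\label{eqBorel}
E(u)=\frac1{2\pi i}\int_{|w|=\eta}\mathcal{B}E(w)e^{wu}\,dw,
\qquad
\mathcal{B}E(w)=\int_0^\infty E(u)e^{-wu}\,du
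\end{equation}
for $\eta>\theta$ and $\RE(w)>\theta$, respectively.
If $\theta=0$, then $m!\,|c_m|\ll_\kappa\kappa^m$ for every $\kappa>0$.
In this case, Cauchy's estimates show that $E(D)=\sum_mc_mD^m$ acts on holomorphic germs at any point $y\neq0$.
It commutes with analytic continuation and with locally uniform limits.

\begin{lemma}\label{lemExt}
Let $y_0\neq0,1$, and choose $0<\eta<1$ such that $y_0$ lies outside $\Omega=\{e^w\mid|w|\leq\eta\}$.
Let $\Pi\not\equiv0$ be an entire function of exponential type zero, and let $E$ be an entire function of exponential type less than $\eta$.
Suppose that
\begin{equation}\label{eqExt}
\Pi(n)\sum_{i=1}^{I}Q_i(n)S_{P_i,k,z_i}(n)=E(n)
\end{equation}
for all $n\geq0$, where $P_i\in\mathcal{P}$, $z_i\neq0$, and the $Q_i$ are polynomials.
Then
\begin{equation}\label{eqExt2}
\sum_{i:\,P_i(z_i)=y_0}Q_i(u)\,\widehat{J}_{P_i,k,z_i}(u)=0 .
\end{equation}
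\end{lemma}

\begin{proof}
Let $W_i(y)$ be function \eqref{eqGen} for $P_i$ and $z_i$.
We have $Dy^{-n}=ny^{-n}$.
Hence \eqref{eqExt} and \eqref{eqBorel} give
\begin{equation}\label{eqODE}
\sum_i(\Pi Q_i)(D)W_i(y)
=\frac1{2\pi i}\int_{|w|=\eta}\frac{\mathcal{B}E(w)}{1-e^w/y}\,dw
\end{equation}
for large $|y|$.
The right-hand side is holomorphic outside $\Omega$.
Let $\Sigma$ be the finite set consisting of $0$, $1$, the values $P_i(z_i)$, and the critical values of the $P_i$.
By \eqref{eqGen}, each $W_i$ can be continued along every path avoiding $\Sigma$.
Since $\C\setminus(\Omega\cup\Sigma)$ is connected, we can continue \eqref{eqODE} along one path to a punctured neighbourhood of $y_0$.

There we write $y=y_0e^{-x}$ and $x=\tau^N$, so that $D=d/dx$.
Every root $\xi$ of $P_i(\xi)=y$ is holomorphic in $\tau$ near $0$, and it does not vanish because $y_0\neq1$.
By \eqref{eqDiff}, the differential $g_{P_i,k}(\xi)\,dx$ is holomorphic in $\tau$.
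If $\xi$ is one of $e$ roots tending to $z_i$, then any branch of $\log(1-z_i/\xi)$ equals $e^{-1}\log x$ plus a holomorphic function of $\tau$.
For the other roots it is holomorphic in $\tau$.
Therefore
\begin{equation}\label{eqLocal}
W_i=-J_i\log x+V_i,
\end{equation}
where $V_i\,dx$ is holomorphic in $\tau$.
Here $J_i=J_{P_i,k,z_i}$ if $P_i(z_i)=y_0$, and $J_i=0$ otherwise.

Fix a small $\delta>0$.
For $u>0$ we define
\[
\mathcal{L}W(u)=\frac1{2\pi iN}\int e^{-ux}W\,dx,
\]
where $x$ starts at $\delta$ and runs $N$ times around the circle $|x|=\delta$.
This vanishes whenever $W\,dx$ is holomorphic in $\tau$.
Thus \eqref{eqLocal} and an integration by parts give
\[
\mathcal{L}W_i(u)=-\int_0^\delta e^{-ux}J_i\,dx ,
\]
which has the asymptotic expansion $-\widehat{J}_i(u)$ as $u\to\infty$.

Write $\Pi Q_i=\sum_mc_mu^m$.
At the two ends of the contour, we have $D^lW_i\ll l!\,C^l$ with a constant $C>0$.
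Integrating by parts repeatedly, we obtain
\begin{align*}
\mathcal{L}\bigl((\Pi Q_i)(D)W_i\bigr)(u)-\Pi(u)Q_i(u)\mathcal{L}W_i(u)
&\ll e^{-\delta u}\sum_{m}|c_m|\sum_{l<m}l!\,C^lu^{m-1-l}\\
&\ll_\kappa e^{-\delta u}\sum_{l,r\geq0}(\kappa C)^l\frac{(\kappa u)^r}{r!},
\end{align*}
and this is $O(e^{-\delta u/2})$ if $\kappa$ is small.
Applying $\mathcal{L}$ to \eqref{eqODE}, we deduce that
\[
\Pi(u)\sum_iQ_i(u)\mathcal{L}W_i(u)\ll e^{-\delta u/2}.
\]
If \eqref{eqExt2} were false, then the sum would be asymptotic to a non-zero multiple of a power of $u$.
It would follow that $\Pi(u)\ll e^{-\delta u/3}$ as $u\to\infty$.
By \eqref{eqBorel}, the function $\mathcal{B}\Pi$ would then be holomorphic at $0$, and hence entire.
Since it vanishes at infinity, this contradicts $\Pi\not\equiv0$.
\end{proof}

\subsection{Proof of Proposition \ref{propBal}}\label{sec2.2}

For any real $t$, we have
\[
\Phi_F(n+t,k+t)=\E\Bigl[F(\sigma,X)^{-n}\,\overline{F(\sigma,X)}^{\,-k}\,|F(\sigma,X)|^{-2t}\Bigr].
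\]
This depends only on the distribution of $F(\sigma,X)$.
Denote the operator $\partial/\partial u+\partial/\partial v$ by a dot.
Then $\Phi_F=\Phi_G$ and $\dot\Phi_F=\dot\Phi_G$ at every point $(n,k)$.

Fix $k$ and $y_0\neq0,1$, and take $\eta$ as in Lemma \ref{lemExt}.
We write $\Phi_F=U_FT_F$ and $\Phi_G=U_GT_G$, where $U$ and $T$ are the products over $p\leq Y$ and $p>Y$, respectively.
We take $Y$ so large that $y_0$ is not a node for any $p>Y$, and that $|T_F|,|T_G|\leq e^{\eta|u|/2}$ for $|v|\leq k+1$.
The two equalities above imply
\begin{equation}\label{eqHead}
T_F\,(\dot U_FU_G-U_F\dot U_G)=U_G\,(U_G\dot T_G-U_F\dot T_F)
\end{equation}
at $(n,k)$ for all $n$.

We regard the factors as functions of $u$ at $v=k$.
Then $U_F$ and $U_G$ are polynomials.
By Cauchy's estimate, the right-hand side of \eqref{eqHead} has exponential type at most $\eta/2$.
The function $\Pi(u)=T_F(u,k)$ is a polynomial times an arbitrarily remote tail of the product.
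Hence it has type zero by Lemma \ref{lemTail}, and $\Pi(0)=1$.

Let $\mathcal{S}$ be the part of $\mathcal{P}$ with $p\leq Y$, and put
\begin{equation}\label{eqQ}
Q_P(u,k)=\prod_{P_1\in\mathcal{S}\setminus\{P\}}\Phi_{P_1}(u,k).
\end{equation}
Then $\dot U_FU_G-U_F\dot U_G=\sum_{P\in\mathcal{S}}\eps_0(P)Q_P\dot\Phi_P$.
By \eqref{eqDv}, the value $\dot\Phi_P(n,k)$ differs from $-\sum_jS_{P,k,\overline{\beta_j}}(n)$ by a polynomial in $n$.
After moving these polynomial terms to the right, \eqref{eqHead} takes the form \eqref{eqExt}.
Lemma \ref{lemExt} yields
\[
\sum_{P\in\mathcal{S}}\eps_0(P)Q_P(u,k)\widehat J^{\,y_0}_{P,k}(u)=0 .
\]
Dividing by the non-zero polynomial $\prod_{P\in\mathcal{S}}\Phi_P(u,k)$, we obtain \eqref{eqBal}.
\qed

\section{Interchanging the two moments}\label{sec3}

In this section we prove Proposition \ref{propMult}.
Fix a balanced function $\eps$ and a number $y_0\neq0,1$.
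Let $\mathcal{S}$ now be the finite family of those $P\in\mathcal{P}$ which have $y_0$ as a node, and define $Q_P$ by \eqref{eqQ}.
We introduce the Laurent polynomial
\[
H_{P,n,k}(z)=\sum_{m\neq0}h_m(n,k)\frac{z^m}{m}.
\]

\subsection{An exact identity}\label{sec3.1}

\begin{lemma}\label{lemId}
For all $n$ and $k$, we have
\begin{equation}\label{eqId}
\sum_{P\in\mathcal{S}}\eps(P)Q_P(n,k)
\Biggl(\mu_P(y_0)\sum_{j=1}^{d_P}H_{P,n,k}(\beta_j^{-1})
-\sum_{j:\,y_j=y_0}H_{P,n,k}(\overline{\beta_j})\Biggr)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The definition of $\widehat J$ gives $u\widehat J=\widehat{DJ}+J(y_0)$.
By induction, every polynomial $Q$ satisfies
\[
Q(u)\widehat J(u)=\widehat{Q(D)J}(u)+\Bigl(\frac{Q(u)-Q(D)}{u-D}J\Bigr)(y_0).
\]
The first term on the right contains only negative powers of $u$, and the second is a polynomial in $u$.
We clear the denominators in \eqref{eqBal} and separate these two parts.
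The first part gives $\sum_P\eps(P)Q_P(D,k)J^{y_0}_{P,k}=0$.
The second shows that the germ
\[
B=\sum_{P\in\mathcal{S}}\eps(P)\,\frac{Q_P(n,k)-Q_P(D,k)}{n-D}\,J^{y_0}_{P,k}
\]
vanishes at $y_0$.
From the first relation we obtain
\begin{equation}\label{eqB}
y\frac{d}{dy}(y^nB)=y^n(n-D)B=y^n\sum_{P\in\mathcal{S}}\eps(P)Q_P(n,k)J^{y_0}_{P,k}.
\end{equation}

On the other hand, $zH_{P,n,k}'(z)=P(z)^nP^*(z)^k-\Phi_P(n,k)$.
By \eqref{eqDiff}, every root $\xi$ of $P(\xi)=y$ therefore satisfies
\[
y\frac{d}{dy}H_{P,n,k}(\xi)=y^ng_{P,k}(\xi)-\Phi_P(n,k)g_{P,0}(\xi).
\]
The product $Q_P(n,k)\Phi_P(n,k)$ is independent of $P$, and \eqref{eqBal} with $k=0$ gives $\sum_P\eps(P)J^{y_0}_{P,0}=0$.
Thus the terms involving $g_{P,0}$ cancel when we sum over $P$.
Integrating \eqref{eqB} from $y_0$, we arrive at
\begin{equation}\label{eqAlg}
y^nB=\sum_{P\in\mathcal{S}}\eps(P)Q_P(n,k)\sum_{j:\,y_j=y_0}\frac1{e_j}
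\sum_{\xi\to\overline{\beta_j}}\bigl(H_{P,n,k}(\xi)-H_{P,n,k}(\overline{\beta_j})\bigr),
\end{equation}
where $e_j$ is the multiplicity of $\overline{\beta_j}$ as a root of $P-y_0$.

This is an identity between algebraic functions.
Take a small disc near $y_0$ on which all the roots $\xi$ for $P\in\mathcal{S}$ are holomorphic.
They generate a finite extension $\mathbb{K}$ of $\C(y)$.
Let $\tr$ be the trace from $\mathbb{K}$ to $\C(y)$ divided by the degree.
It commutes with $D$.
Since $P(z)-y$ is irreducible over $\C(y)$, we have
\[
\tr r(\xi)=\frac1{d_P}\sum_{P(\xi')=y}r(\xi')
\]
for every rational function $r$.
By Lemma \ref{lemGen}, the rational function $\tr J^{y_0}_{P,k}$ vanishes at $y=0$.
The operator $D$ preserves this property, and so $\tr B$ vanishes at $y=0$.
We apply $\tr$ to \eqref{eqAlg} and let $y\to0$.
The roots $\xi'$ tend to the numbers $\beta_j^{-1}$, and \eqref{eqId} follows.
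\end{proof}

\subsection{Proof of Proposition \ref{propMult}}\label{sec3.2}

Since $P^*=\overline P$ on the unit circle, we have $\overline{h_m(n,k)}=h_{-m}(k,n)$.
Hence
\[
\overline{Q_P(n,k)}=Q_P(k,n),
\qquad
\overline{H_{P,n,k}(z)}=-H_{P,k,n}(1/\overline z).
\]
The map $z\mapsto1/\overline z$ interchanges $\beta_j^{-1}$ and $\overline{\beta_j}$.
We take the complex conjugate of \eqref{eqId} and then interchange $n$ and $k$.
Since $\eps$ is real, the result is
\begin{equation}\label{eqId2}
\sum_{P\in\mathcal{S}}\eps(P)Q_P(n,k)
\Biggl(\mu_P(y_0)\sum_{j=1}^{d_P}H_{P,n,k}(\overline{\beta_j})
-\sum_{j:\,y_j=y_0}H_{P,n,k}(\beta_j^{-1})\Biggr)=0 .
\end{equation}

Fix $k$.
Then $H_{P,n,k}(z_0)-S_{P,k,z_0}(n)$ is a polynomial in $n$, because it involves only the coefficients $h_m(n,k)$ with $-kd_P\leq m<0$.
Thus \eqref{eqId2} has the form \eqref{eqExt} with $\Pi=1$ and a polynomial $E$.
We apply Lemma \ref{lemExt} at an arbitrary point $y_*\neq0,1$.
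The points $\beta_j^{-1}$ contribute nothing, since $P(\beta_j^{-1})=0$.
Hence
\[
\sum_{P\in\mathcal{S}}\eps(P)\mu_P(y_0)Q_P(u,k)\widehat J^{\,y_*}_{P,k}(u)=0 .
\]
As $\mu_P(y_0)=0$ for $P\notin\mathcal{S}$, division by $\prod_{P\in\mathcal{S}}\Phi_P(u,k)$ completes the proof.
\qed

\section{Completion of the proofs}\label{sec4}

We first deduce from the key propositions that the nodes can be recovered prime by prime.

\begin{proposition}\label{propNodes}
The following holds for all but finitely many primes $p$.
If $1$ is not a node of $F_p(p^{-\sigma}z)$, then $F_p(p^{-\sigma}z)$ and $G_p(p^{-\sigma}z)$ have the same degree and the same nodes, counted with multiplicity.
\end{proposition}

\begin{proof}
Let $\mu$ be one of the functions $\mu_P$, and suppose that $\mu(1)=0$.
The class $\mathcal{C}=\{P\in\mathcal{P}\mid\mu_P=\mu\}$ is finite.
We claim that $\eps_01_{\mathcal{C}}$ is balanced.
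Take $y_0$ with $\mu(y_0)\neq0$.
By Propositions \ref{propBal} and \ref{propMult}, the function $\eps_0(P)\mu_P(y_0)$ is balanced, and it has finite support.
If $P_1$ lies in this support but not in $\mathcal{C}$, then $\mu_{P_1}(y)\neq\mu(y)$ for some $y\neq0,1$, since both have total mass $1$.
The balanced functions form a vector space, so that we may multiply by $\mu_P(y)-\mu_{P_1}(y)$.
This removes $P_1$ from the support.
After finitely many steps we reach a non-zero multiple of $\eps_01_{\mathcal{C}}$, as claimed.

We use \eqref{eqBal} for $\eps_01_{\mathcal{C}}$ with $k=0$, at any $y_0$ with $\mu(y_0)\neq0$.
By \eqref{eqDiff}, it says that the algebraic function
\[
Z(y)=\prod_{P\in\mathcal{C}}\ \prod_{j:\,y_j=y_0}\ \prod_{\xi\to\overline{\beta_j}}\xi^{\,\eps_0(P)N/e_j}
\]
has logarithmic derivative zero.
Thus $Z$ is a constant, which we compute in two ways.
Letting $y\to y_0$, we obtain
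\[
\log|Z|=N\sum_{P\in\mathcal{C}}\eps_0(P)\sum_{j:\,y_j=y_0}\log|\beta_j| .
\]
Next, put $\Delta_P=\prod_j\beta_j$.
The product of all roots of $P(\xi)=y$ equals $(1-y)/\Delta_P$.
Taking the norm of $Z$ down to $\C(y)$ and putting $y=0$, we obtain
\[
\log|Z|=-N\mu(y_0)\sum_{P\in\mathcal{C}}\eps_0(P)\log|\Delta_P| .
\]
We subtract these formulas and sum over $y_0$.
Since no node in $\mathcal{C}$ equals $1$, every index $j$ occurs, and we get
\begin{equation}\label{eqLabel}
\sum_{P\in\mathcal{C}}\eps_0(P)\log|\Delta_P|=0 .
\end{equation}

We discard the primes at which \eqref{eqDet} fails for $F$ or $G$, together with the classes $\mathcal{C}$ containing a polynomial attached to such a prime.
This excludes only finitely many primes.
Let $d$ and $d'$ be the degrees of $F$ and $G$.
In a remaining class, $|\Delta_P|$ equals $p^{-d\sigma}$ or $p^{-d'\sigma}$ according as $P$ comes from $F$ or $G$.
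Thus \eqref{eqLabel} becomes
\[
\prod_{p:\,F_p(p^{-\sigma}z)\in\mathcal{C}}p^{d}
=\prod_{p:\,G_p(p^{-\sigma}z)\in\mathcal{C}}p^{d'} .
\]
By unique factorization, $d=d'$ and the same primes occur on both sides.
This proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}\label{sec4.1}

Let $p$ be a large prime satisfying \eqref{eqGood}.
Put $\beta_j=\alpha_j(p,F)p^{-\sigma}$ and $b=\sum_j\beta_j$.
The corresponding quantities for $G$ are marked with a dash.
Let $R$ be the largest of all $|\beta_j|$ and $|\beta_j'|$.
Then \eqref{eqGood} says that $|b|>3dR^2$.
By \eqref{eqSum}, we may assume that $dR^2\leq1/4$.
Rotation does not change the nodes, and so we may also assume that $b,b'\geq0$.

The nodes are $y_j=e^{-c_j}$, where
\[
c_j=b\,\overline{\beta_j}+r_j,
\qquad
r_j=\sum_{i=1}^d\sum_{m\geq2}\frac{(\beta_i\overline{\beta_j})^m}{m}.
\]
We have $|r_j|\leq dR^3|\beta_j|<b|\beta_j|$.
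Hence $0<|c_j|<1$, and no node equals $1$.
By Proposition \ref{propNodes}, the degree of $G$ is also $d$, and $y_j=y_j'$ after renumbering.
Since $|c_j'|<1$ as well, we have $c_j=c_j'$ for all $j$.

Put $\delta=\max_j|\beta_j-\beta_j'|$.
Then
\[
\bigl|b\,\overline{\beta_j}-b'\,\overline{\beta_j'}\bigr|=|r_j-r_j'|
\leq2d\delta\sum_{m\geq2}R^{2m-1}\leq3dR^3\delta .
\]
Summation over $j$ gives $|b^2-b'^2|\leq3d^2R^3\delta$, and so $|b-b'|\leq3d^2R^3\delta/b$.
Using $b\leq dR$, we deduce that
\[
b\delta\leq3dR^3\delta+R|b-b'|\leq\frac{6d^2R^4}{b}\,\delta .
\]
Since $b^2>9d^2R^4$, this forces $\delta=0$.
Hence $F_p$ and $G_p$ are equivalent.
\qed

\subsection{Proof of Theorem \ref{thmAut} and Corollary \ref{corNew}}\label{sec4.2}

We use the following standard facts; see \cite{JS} and \cite[Section 2 and Appendix]{RS}.
For all $p$, we have $A(p,\pi)\leq p^{1/2}$.
If $\pi_p$ is unramified, then the Satake parameters satisfy $\{\overline{\alpha_j}\}=\{\alpha_j^{-1}\}$, which implies \eqref{eqDet}.
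Finally, put $s_m(p)=\sum_j\alpha_j^m$.
Then Rankin--Selberg theory gives
\begin{equation}\label{eqRS}
\sum_p|s_m(p)|^2p^{-m\theta}<\infty
\end{equation}
for all $m\geq1$ and $\theta>1$.

Let us verify \eqref{eqSum}.
At an unramified prime, the elementary symmetric functions of the $\alpha_j$ of orders $m$ and $d-m$ have the same modulus.
The usual bound for the roots of a polynomial and Newton's identities therefore give
\[
A(p,\pi)\ll_d1+\max_{m\leq d/2}|s_m(p)|^{1/m}.
\]
By \eqref{eqRS} and H\"older's inequality, $\sum_p|s_m(p)|^{2/m}p^{-2\sigma}$ converges for $\sigma>1-1/(2m)$.
Hence $L(s,\pi)$ and $L(s,\pi')$ are $\sigma$-admissible for $\sigma>1-1/d$.

\begin{proof}[Proof of Theorem \ref{thmAut} $(\mathrm{i})$]
Put $A_p=\max\{A(p,\pi),A(p,\pi')\}$.
If $\pi_p$ and $\pi'_p$ are unramified and their Euler factors are equivalent, then one is an unramified twist of the other.
We apply Theorem \ref{thmMain} to the pair in both orders.
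Every large $p\in\mathcal{E}$ then satisfies
\[
\frac{|a(p,\pi)|^2+|a(p,\pi')|^2}{p}
\leq18d^2\,\frac{A_p^4}{p^{1+2\sigma}}
\leq18d^2\,\frac{A_p^2}{p^{2\sigma}} .
\]
The result follows from \eqref{eqSum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAut} $(\mathrm{ii})$]
Let $\pi_p$ be unramified, and put $x=p^{-2\sigma}$ and $\lambda=\alpha_1/\alpha_2$.
Since $\{\overline{\alpha_j}\}=\{\alpha_j^{-1}\}$, the nodes at $p$ are
\[
(1-x)(1-x\lambda)\quad\text{and}\quad(1-x)(1-x\lambda^{-1}).
\]
Either $|\lambda|=1$, or $\lambda=|\alpha_1|^2$ and $0<x\lambda^{\pm1}<1$.
In both cases the nodes are less than $1$ in modulus.
By Proposition \ref{propNodes}, the pair $\{\lambda,\lambda^{-1}\}$ is the same for $\pi$ and $\pi'$ at all but finitely many primes.
In other words, $\mathrm{Ad}(\pi_p)\simeq\mathrm{Ad}(\pi'_p)$ at these primes.
By \cite[Theorem 4.1.2]{Ram}, two unitary cuspidal representations of $\GL(2)$ with this property are twists of each other.
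\end{proof}

\begin{proof}[Proof of Corollary \ref{corNew}]
By \eqref{eqBJ} and Theorem \ref{thmAut} $(\mathrm{ii})$, we have $\pi_g\simeq\pi_f\otimes\chi$.
The central characters are trivial, and so $\chi^2=1$.
At each prime, $\pi_f$ is unramified or an unramified twist of the Steinberg representation.
If $\chi$ were ramified at $p$, then $p^2$ would divide the level of $g$.
Hence $\chi$ is unramified at all primes, and it is trivial.
Therefore $f=g$.
\end{proof}

\subsection{Proof of Theorem \ref{thmArtin}}\label{sec4.3}

Artin $L$-functions are $\sigma$-admissible for every $\sigma>1/2$.
Fix $\gamma\in\Gamma$.
Let $\alpha_j$ and $\alpha_j'$ be the eigenvalues of $\rho(\gamma)$ and $\rho'(\gamma)$, and put
\[
f_1(z)=\det(1-z\rho(\gamma)),\qquad f_2(z)=\det(1-z\rho'(\gamma)).
\]
By the Chebotarev density theorem, infinitely many unramified primes $p$ have $\gamma$ as a Frobenius element.
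The nodes at such a prime are $f_1(\overline{\alpha_j}x)$ and $f_2(\overline{\alpha_j'}x)$, respectively, where $x=p^{-2\sigma}$.
They differ from $1$ for large $p$, because they are non-constant polynomials in $x$.
By Proposition \ref{propNodes}, there is an index $j$ such that
\[
f_1(\overline{\alpha_1}x)=f_2(\overline{\alpha_j'}x)
\]
for infinitely many $x$, and hence identically.
Thus $\rho'(\gamma)$ and $\omega\rho(\gamma)$ have the same eigenvalues, where $\omega=\alpha_j'/\alpha_1$.
Both matrices are diagonalizable, and $(\mathrm{i})$ follows.

For $(\mathrm{ii})$, take a Galois extension of $\Q$ containing $K$ and $K'$.
Then $\zeta_K$ and $\zeta_{K'}$ are the Artin $L$-functions of two permutation representations.
If the distributions agree, then $(\mathrm{i})$ shows that the two characters have the same modulus, since $|\omega|=1$.
Permutation characters are non-negative, so they are equal.
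Hence $\zeta_K=\zeta_{K'}$.
The converse is clear.
\qed

\begin{thebibliography}{99}

\bibitem{Boas}
R.~P. Boas, \emph{Entire functions}, Academic Press, New York, 1954.

\bibitem{Bohr}
H.~Bohr, \emph{Zur Theorie der allgemeinen Dirichletschen Reihen}, Math. Ann. \textbf{79} (1918), 136--156.

\bibitem{BJ}
H.~Bohr and B.~Jessen, \emph{\"Uber die Werteverteilung der Riemannschen Zetafunktion}, Acta Math. \textbf{54} (1930), 1--35; \textbf{58} (1932), 1--55.

\bibitem{IM}
Y.~Ihara and K.~Matsumoto, \emph{On $\log L$ and $L'/L$ for $L$-functions and the associated ``$M$-functions'': connections in optimal cases}, Mosc. Math. J. \textbf{11} (2011), 73--111.

\bibitem{JS}
H.~Jacquet and J.~A. Shalika, \emph{On Euler products and the classification of automorphic representations.~I}, Amer. J. Math. \textbf{103} (1981), 499--558.

\bibitem{LZ}
P.~Lebacque and A.~Zykin, \emph{On $M$-functions associated with modular forms}, Mosc. Math. J. \textbf{18} (2018), 437--472.

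\bibitem{LR}
W.~Luo and D.~Ramakrishnan, \emph{Determination of modular forms by twists of critical $L$-values}, Invent. Math. \textbf{130} (1997), 371--398.

\bibitem{Mat89}
K.~Matsumoto, \emph{A probabilistic study on the value-distribution of Dirichlet series attached to certain cusp forms}, Nagoya Math. J. \textbf{116} (1989), 123--138.

\bibitem{Mat90}
K.~Matsumoto, \emph{Value-distribution of zeta-functions}, Analytic number theory (Tokyo, 1988), Lecture Notes in Math., vol.~1434, Springer, Berlin, 1990, pp.~178--187.

\bibitem{Mat92}
K.~Matsumoto, \emph{Asymptotic probability measures of zeta-functions of algebraic number fields}, J. Number Theory \textbf{40} (1992), 187--210.

\bibitem{MU}
K.~Matsumoto and Y.~Umegaki, \emph{On the density function for the value-distribution of automorphic $L$-functions}, arXiv:1707.04382.

\bibitem{Mine}
M.~Mine, \emph{Probability density functions attached to random Euler products for automorphic $L$-functions}, arXiv:2011.07504.

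\bibitem{PM}
F.~Pakovich and M.~Muzychuk, \emph{Solution of the polynomial moment problem}, Proc. Lond. Math. Soc. (3) \textbf{99} (2009), 633--657.

\bibitem{Ram}
D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. (2) \textbf{152} (2000), 45--111.

\bibitem{Rig}
M.~Righetti, \emph{On Bohr's equivalence theorem}, arXiv:1601.05212.

\bibitem{RSV}
M.~Righetti, J.~M. Sepulcre, and T.~Vidal, \emph{The converse of Bohr's equivalence theorem with Fourier exponents linearly independent over the rational numbers}, arXiv:1901.07917.

\bibitem{RS}
Z.~Rudnick and P.~Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem{Ste}
J.~Steuding, \emph{Value-distribution of $L$-functions}, Lecture Notes in Math., vol.~1877, Springer, Berlin, 2007.

\end{thebibliography}

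\end{document}
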